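# Solving equations in Dehn fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a relatively hyperbolic group, or more generally any group with a hyperbolically embedded family of subgroups. We prove that solvability of a system of equations and inequations in a deep Dehn filling of $G$ is equivalent to an existential condition on the filled subgroups, and that this condition is the same for all the fillings. We also prove that non-parabolic homomorphisms from a finitely presented group with property FA lift from deep fillings, uniquely up to conjugacy. As a result, isomorphisms between deep fillings of finitely presented groups with property FA come from isomorphisms of the groups themselves.

---

Let $G$ be a group with a hyperbolically embedded family of subgroups $H_1,\dots,H_n$ in the sense of [DGO17]. The parabolic subgroups of a relatively hyperbolic group form such a family. Every acylindrically hyperbolic group also has one, consisting of an infinite virtually cyclic subgroup.

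Dahmani and Guirardel [DG13] obtain finite presentations of parabolic subgroups by changing the groups $H_i$ inside a relative presentation. They show that the isoperimetric inequality depends only on a bounded part of these groups. One can ask the same about solutions of equations, or equivalently about homomorphisms from a given finitely presented group. This is the information needed when Dehn fillings are used in the isomorphism problem [DG18]. The difficulty is that a solution can be arbitrarily long, and can involve arbitrarily many parabolic elements.

A *replacement* $\mathbf P$ is a family of homomorphisms $H_i\to P_i$. We let $G_{\mathbf P}$ be the quotient of $G*P_1*\dots*P_n$ in which each element of $H_i$ is identified with its image. If the maps are onto, $G_{\mathbf P}$ is a *Dehn filling* of $G$. If they are injective, it is an iterated amalgam. Given a finite set $F$ of nontrivial elements of the $H_i$, we call $\mathbf P$ *$F$-deep* if no element of $F$ is sent to $1$.

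A *peripheral system* is a finite system of equations and inequations whose unknowns each have a *sort* $i\in\{1,\dots,n\}$. Each equation or inequation uses unknowns of a single sort $i$ and coefficients in $H_i$. In a solution in $\mathbf P$, unknowns of sort $i$ take their values in $P_i$.

**Theorem 1.** *There is a finite set $F$, depending only on $G$ and the $H_i$, with the following property. Let $\Sigma(x,y)$ be a finite system of equations and inequations with coefficients in $G$, where $y$ is a possibly empty tuple of parameters with sorts. Then there are finitely many peripheral systems $\theta_k(u,y)$, and tuples of words $V_k(u)$ with coefficients in $G$, such that for every $F$-deep replacement $\mathbf P$ and every value of $y$ in $\mathbf P$:*

1. *if $\Sigma$ has a solution in $G_{\mathbf P}$, then some $\theta_k$ has a solution in $\mathbf P$;*
2. *if $p$ solves $\theta_k$ in $\mathbf P$, then $V_k(p)$ solves $\Sigma$ in $G_{\mathbf P}$.*

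*If $\Sigma$ has no inequations, the $\theta_k$ can be chosen without inequations.*

For instance, suppose that $\langle g\rangle$ is infinite and is a normal subgroup of finite index in a hyperbolically embedded subgroup. Then the set of $k$ such that a given system is solvable in $G/\langle\!\langle g^k\rangle\!\rangle$ is eventually periodic. Equations that are solvable in all these quotients are solvable in $G$ (Corollary 3.4).

We next consider individual homomorphisms. We write $\bar H_i$ for the image of $H_i$ in a Dehn filling $\bar G$. A homomorphism to $G$ (resp. $\bar G$) is *parabolic* if its image is conjugate into some $H_i$ (resp. $\bar H_i$). A group has property FA if each of its actions on a tree without inversions fixes a vertex.

**Theorem 2.** *For every finitely presented group $\Gamma$ there is a finite set $F$ such that every $F$-deep Dehn filling $\pi:G\to\bar G$ satisfies the following.*

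1. *Every homomorphism $\Gamma\to\bar G$ factors as $\Gamma\to\tilde G\to\bar G$. Here $\tilde G$ is obtained by amalgamating $G$ with groups $\tilde H_i\supset H_i$ along the $H_i$, and the second map extends $\pi$ and sends $\tilde H_i$ to $\bar H_i$.*
2. *If $\Gamma$ has property FA, then $f\mapsto\pi f$ induces a bijection between conjugacy classes of non-parabolic homomorphisms $\Gamma\to G$ and conjugacy classes of non-parabolic homomorphisms $\Gamma\to\bar G$.*

**Theorem 3.** *Let $G$ and $G'$ be finitely presented groups with property FA, each with a hyperbolically embedded finite family of proper subgroups. There are finite sets $F,F'$ such that every isomorphism from an $F$-deep Dehn filling $\bar G$ to an $F'$-deep Dehn filling $\bar G'$ is induced by an isomorphism $G\to G'$. Moreover, $\mathrm{Out}(\bar G)$ is isomorphic to the stabilizer of $\ker(G\to\bar G)$ in $\mathrm{Out}(G)$.*

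The closest earlier results are the following.

* Extending the canonical representatives of Rips and Sela [RS95], Dahmani [Dah09] reduced decidability of the existential theory of a torsion-free relatively hyperbolic group to that of its parabolic subgroups. Hyperbolic groups with torsion are treated in [DG10].
* For free products, Sela [Sel10] proved a uniform reduction to the factors for all first-order sentences.
* The groups $\tilde G$ are analogues of the Dehn extensions of $3$-manifold groups introduced by Agol and Liu [AL12].
* Dahmani and Guirardel [DG18] proved that a non-elementary relatively hyperbolic group with residually finite parabolic subgroups and no elementary splitting is determined by sufficiently many of its fillings.

Compared with this last result, Theorem 3 uses a single filling and needs neither relative hyperbolicity nor residual finiteness. It does not contain that result, since property FA excludes all splittings. Theorem 1 has two limitations. It says nothing about alternating quantifiers, and we give no algorithm for finding the $\theta_k$. No such algorithm exists in this generality: take $G=B*\mathbb Z$ and $H_1=\mathbb Z$, where $B$ has unsolvable word problem.

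The main step is Proposition 2.3. As in work of Dunwoody [Dun85] and of Delzant and Potyagailo [DP03], we follow a parabolic letter along a track through the triangles given by the equations. Each triangle changes the letter by a bounded amount, and a track can be arbitrarily long. We show that, away from the centres of the triangles, the total change is bounded. No local finiteness is used. The observation that only boundedly many letters then matter follows the treatment of graph products by Diekert and Lohrey [DL08].

Section 1 sets up the presentations and proves a uniform isoperimetric inequality. Section 2 studies geodesic polygons and tracks. The three theorems are deduced in Section 3.

## 1. Context

### 1.1. Relative presentations

By [DGO17, Theorem 4.24], $G$ has a presentation of the following form that satisfies a linear isoperimetric inequality.

* The generating set is $X\sqcup H_1\sqcup\dots\sqcup H_n$, where $X$ may be infinite.
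* The *parabolic relators* are the words of length $2$ or $3$ in the letters of one $H_i$ that are trivial in $H_i$.
* The other relators form a set $\mathcal R$ of words of length $2$ or $3$. Their letters from $H_i$ all belong to a finite symmetric set $\Omega_i$.

In [DGO17] the relators in $\mathcal R$ only have bounded length, and parabolic cells are arbitrary and are not counted. One passes to the form above by triangulating cells and enlarging $X$; compare [DG13, §1.2]. Our area counts all cells. We denote the isoperimetric constant by $K_0$, and put $\Omega=\bigsqcup\Omega_i$.

For a replacement $\mathbf P$, we present $G_{\mathbf P}$ on $X\sqcup P_1\sqcup\dots\sqcup P_n$, using the image of $\mathcal R$ and the parabolic relators of the $P_i$. We speak of words and van Kampen diagrams *over $\mathbf P$*. Letters of $P_i$, and the edges they label, are *parabolic of sort $i$*. The identity replacement is denoted by $\mathbf H$.

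We write $\ell(w)$ for the length of a word. For $p$ in $H_i$ or $P_i$, we write $|p|\in\mathbb N\cup\{\infty\}$ for its word length with respect to $\Omega_i$ or its image. For an integer $\rho$, we call $\mathbf P$ *$\rho$-deep* if it kills no nontrivial $h\in H_i$ with $|h|\le\rho$. This condition involves a finite set of elements.

We use Papasoglu's theorem in the form quoted in [DG13, Theorem 1.1].

**Theorem 1.1** ([Pap95]). *Consider a presentation, not necessarily finite, whose relators have length $2$ or $3$. If some null-homotopic word $w$ has $\mathrm{Area}(w)>K\ell(w)$, then some null-homotopic word $w'$ satisfies*
$$K/2\le \mathrm{Area}(w')\le 240K\qquad\text{and}\qquad \ell(w')^2<2\cdot10^4\,\mathrm{Area}(w').$$

### 1.2. Circuits

Let $D$ be a diagram with boundary word $w$ over a $2$-deep replacement. Every parabolic edge of an $\mathcal R$-cell then has a well-defined label in $\Omega$. By gluing parabolic bigons along the boundary, we arrange that the parabolic letters of $w$ label distinct edges, none of which lies on an $\mathcal R$-cell.

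A *circuit* of $D$ is an embedded cycle of parabolic edges of a single sort, each lying on $\partial D$ or on an $\mathcal R$-cell.

**Lemma 1.2.** *Every parabolic edge of $\partial D$ lies on a circuit.*

*Proof.* As a $1$-chain, $\partial D$ is the sum of the boundaries of the cells. Subtract the boundaries of the $\mathcal R$-cells, and keep only the edges of sort $i$. The result is the sum of the boundaries of the parabolic cells of sort $i$, so it is a cycle. It is supported on $\partial D$ and the $\mathcal R$-cells, and each boundary edge of sort $i$ has coefficient $\pm1$ in it. ∎

Two words, possibly over different replacements, have the *same shape* if one is obtained from the other by changing parabolic letters without changing their sorts.

**Lemma 1.3.** *Let $w'$ be a word over an arbitrary replacement $\mathbf P'$, of the same shape as $w$. Label $\partial D$ by $w'$, and label the parabolic edges of $\mathcal R$-cells by the images of their labels in $\Omega$. If every circuit now has trivial label in the relevant $P'_i$, then $w'=1$ in $G_{\mathbf P'}$.*

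*Proof.* By the hypothesis, for each $i$ there is a map $h_i$ from the vertices of $D$ to $P'_i$ such that every relabelled edge of sort $i$, from $a$ to $b$, has label $h_i(a)^{-1}h_i(b)$. Label the remaining edges of sort $i$ by the same formula. All parabolic cells then have trivial label, so we get a diagram for $w'$ over $\mathbf P'$. ∎

### 1.3. A uniform isoperimetric inequality

For surjective replacements, the next statement is a form of the Dehn filling theorem [Osi07, GM08, DGO17]. We include a proof, adapted from the method of [DG13].

**Proposition 1.4.** *There are $\rho$ and $K$ such that, for every $\rho$-deep replacement $\mathbf P$, the groups $P_i$ embed in $G_{\mathbf P}$ and every null-homotopic word satisfies $\mathrm{Area}(w)\le K\ell(w)$.*

*Proof.* Put $K=4\cdot10^4(K_0+2)^2$, $A=240K$ and $\rho=6A$. Call a diagram *small* if it has at most $A$ cells of type $\mathcal R$.

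*Step 1: a word in the letters of $P_i$ that bounds a small diagram is trivial in $P_i$.*

Take a counterexample $D$ with as few cells as possible, over all $i$, without adding bigons. We may assume that $D$ is a disc. No parabolic cell has an edge on $\partial D$, since it could be removed. So $\partial D$ is labelled by a word in $\Omega_i$.

An embedded cycle of interior edges of one sort $j$ bounds a smaller diagram, so its label is trivial in $P_j$. If its edges lie on $\mathcal R$-cells, it has length at most $3A$, so its label is already trivial in $H_j$. We can therefore relabel the interior edges as in the proof of Lemma 1.3, and obtain a diagram over $\mathbf H$. The boundary word is trivial in $G$, hence in $H_i$, hence in $P_i$. This is a contradiction.

*Step 2: a nonempty word $w$ that bounds a small diagram $D$ has area at most $(K_0+2)\ell(w)-2$.*

We use induction on $\ell(w)$. Suppose first that some circuit contains two boundary edges, and write cyclically $w=puqv$, where $p,q$ are their labels. If $u$ or $v$ is empty, we merge $p$ and $q$ at the cost of one cell and apply the induction hypothesis. Otherwise, cut $D$ along the arc of the circuit joining the end of $p$ to the start of $q$. Let $s\in P_i$ be the value of this arc, and regard $psq$ as one letter. The words $us^{-1}$ and $(psq)v$ bound small diagrams and are shorter than $w$. Their lengths add up to $\ell(w)$, and $\mathrm{Area}(w)$ exceeds the sum of their areas by at most $2$. The bound follows.

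Suppose now that each circuit has at most one boundary edge. By Step 1 and Lemma 1.2, each parabolic letter of $w$ is the image of some $h$ with $|h|\le3A$. With these lifts, each circuit has a label of $\Omega$-length at most $6A$ that dies in $P_i$, and so is trivial in $H_i$. By Lemma 1.3 the lifted word is trivial in $G$. Hence $\mathrm{Area}(w)\le K_0\ell(w)$.

*Step 3.* If the isoperimetric inequality fails, take $w'$ as in Theorem 1.1. Step 2 applies to it, and gives $\mathrm{Area}(w')<2\cdot10^4(K_0+2)^2=K/2$, a contradiction. Finally, a letter of $P_i$ that is trivial in $G_{\mathbf P}$ has area at most $K$, so it is trivial in $P_i$ by Step 1. ∎

It follows that the Cayley graphs of these presentations are hyperbolic, with a constant independent of $\mathbf P$ [BH99, III.H.2.9]. We denote their metric by $d$. We fix $\delta\ge1$ such that geodesic triangles are $\delta$-thin and Gromov products satisfy $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$.

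Put $\lambda=2^{-1/(2\delta)}$. We will use the standard chain inequality
$$\lambda^{(x_0|x_r)_o}\le 2\sum_{k=0}^{r-1}\lambda^{(x_k|x_{k+1})_o}\qquad(r\ge1).\tag{1}$$
To prove it, choose a step such that the steps before it, and the steps after it, each contribute at most half of the sum. Apply induction to these two parts, and then apply the inequality for Gromov products twice.

## 2. Diagrams

### 2.1. Geodesic polygons

By a *coset* we mean a left coset $gP_i$ together with its sort $i$. An edge of sort $i$ starting at $g$ is said to *lie in* $gP_i$. A coset has diameter at most $1$, so a geodesic has at most one edge in each coset.

A *polygon* is a loop in the Cayley graph made of at most four pieces, each of which is a geodesic or a single edge.

**Lemma 2.1.** *There is an integer $C\ge4$ such that, over any $\rho$-deep replacement, every polygon bounds a diagram whose circuits have at most $C$ edges. Each circuit is mapped into one coset and has trivial label.*

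*In particular, if $p$ labels a parabolic edge of a polygon, and $q_1,\dots,q_r$ label the other edges of the polygon in the same coset, then $|p|\le C+\sum|q_j|$.*

*Proof.* By adding diagonals, it is enough to treat geodesic triangles. At each corner, join by geodesics the vertices of the two sides that are at equal distance from the corner, as far as the centre of the triangle. This cuts the triangle into loops of bounded length. Each loop contains a vertex of a side, and each such vertex is used in boundedly many loops.

Fill these loops using Proposition 1.4. Each filling has boundedly many edges, and so stays at bounded distance from its loop. Since the sides are geodesic, a coset meets boundedly many of the fillings. So the number of edges of the diagram that are mapped into any one coset is bounded.

A circuit is connected and has a single sort, so it is mapped into one coset. Its label is trivial because $P_i$ embeds in $G_{\mathbf P}$. The last assertion follows from Lemma 1.2. ∎

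From now on, *deep* means $\max(\rho,3C^2)$-deep. This defines the set $F$ of Theorem 1.

### 2.2. Changing the letters of a geodesic

The next lemma will take care of inequations.

**Lemma 2.2.** *Let $\mathbf P,\mathbf P'$ be deep. Let $w$ be a geodesic word over $\mathbf P$, and let $w'$ be a word of the same shape over $\mathbf P'$. Assume that whenever a letter of $w'$ is the image of some $h\in H_i$ with $|h|\le C$, the corresponding letter of $w$ is also the image of $h$. Then $w'$ is geodesic.*

*Proof.* Suppose not. Passing to subwords, we may assume that $w'=e_1\cdots e_m$ is not geodesic but all its proper subwords are. Let $v$ be a geodesic with the same endpoints, so that $\ell(v)<m$ and $w'v^{-1}$ is a polygon. By minimality, the only two edges of $w'$ that can share a coset are $e_1$ and $e_m$.

Call $e_j$ *long* if it is parabolic and $|e_j|>C$. By Lemma 2.1, a long edge shares its coset with another edge of the polygon.

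No $e_j$ with $1<j<m$ is long. Otherwise $v$ would have an edge in the same coset. The part of $v$ before that edge would have length less than $j-1$, or the part after it would have length less than $m-j$. Then $e_1\cdots e_j$ or $e_j\cdots e_m$ would not be geodesic.

Let $u$ be obtained from $w'$ by deleting its long letters. Let $A$ be the coset of $e_1$ if $e_1$ is long, and the initial point of $w'$ otherwise. Define $B$ in the same way at the other end. We claim that $d(A,B)<\ell(u)$.

* Suppose that $m\ge2$, that $e_1$ and $e_m$ share a coset, and that one of them is long. Then $A$ meets $B$. The word $u$ is nonempty, because the geodesic word $w$ cannot consist of two letters of the same sort.
* In every other case, $v$ has an edge in $A$ when $A$ is a coset, and this must be its first edge. Likewise its last edge lies in $B$ when $B$ is a coset. Deleting these edges gives a path from $A$ to $B$ shorter than $u$.

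Choose a shortest path $v_1$ from $A$ to $B$. If $A$ and $B$ are the same coset, take the constant path at the start of $u$. We get a polygon $\alpha u\beta v_1^{-1}$, where $\alpha$ is empty or an edge in $A$, and $\beta$ is empty or an edge in $B$. Each coset contains at most two edges of $u$, and at most one other edge of this polygon. By Lemma 2.1, all its parabolic letters have $\Omega$-length at most $3C$.

Lift these letters to elements of the $H_i$ of minimal length. The circuits given by Lemma 2.1 get labels of length at most $3C^2$. These labels die in $\mathbf P'$, so they are trivial. By Lemma 1.3, the lifted relation $\alpha u\beta=v_1$ holds in $G$, hence in $G_{\mathbf P}$.

By hypothesis, the lift of $u$ maps to the corresponding subword of $w$. Replace that subword by $\alpha^{-1}v_1\beta^{-1}$, and absorb $\alpha^{-1}$ and $\beta^{-1}$ into the first and last letters. This shortens $w$, a contradiction. ∎

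### 2.3. Reduction to boundedly many interacting letters

A *triangular equation* has the form $x_a^{\pm1}x_b^{\pm1}x_c^{\pm1}=1$. In the following statement, an expression $a\,u_\tau^{\pm1}b$ is regarded as a single letter once $u_\tau$ has been given a value.

**Proposition 2.3.** *For every $N$ there is $m_N$ with the following property. Let $\mathbf P$ be deep, and let $w_1,\dots,w_q$ be geodesic words that solve $N$ triangular equations in $G_{\mathbf P}$. Then there exist*

* *finitely many unknowns $(u_\tau)_{\tau\in T}$ with sorts, and values $p=(p_\tau)$ for them in $\mathbf P$,*
* *a subset $T_0\subset T$ with $|T_0|\le m_N$,*
* *words $W_j(u)$, obtained from $w_j$ by replacing each parabolic letter by some $a\,u_\tau^{\pm1}b$ of the same sort $i$, with $a,b\in H_i$ and $|a|,|b|\le C$,*

*such that $W_j(p)=w_j$ letter by letter, and such that the following holds.*

*Let $E$ be the set of equations of one sort and of length at most $10C$ in $\Omega$ and the $u_\tau$ that are satisfied by $p$, and that involve either at most one unknown or only unknowns from $T_0$. If $p'$ solves $E$ in any replacement $\mathbf P'$, then the words $W_j(p')$ solve the $N$ equations in $G_{\mathbf P'}$.*

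*Proof.* Each equation gives a geodesic triangle whose sides are translates of the paths $w_j$. By a *position* we mean an occurrence of a parabolic letter in one of the $w_j$. Each parabolic edge of a triangle corresponds to a position.

*Pairs and depth.* A *pair* consists of two edges of one of the triangles that lie in the same coset $v$. They belong to two sides $[x,y]$ and $[x,z]$ issuing from a corner $x$. Since $v$ has diameter at most $1$, both edges start at distance exactly $s=d(x,v)$ from $x$. Define the *depth* of the pair to be $(y|z)_x-s$. The far endpoints of the two edges are at distance at most $1$, so
$$d(y,z)\le d(x,y)+d(x,z)-2s-1,$$
and the depth is at least $1/2$. For any $o\in v$ we have $d(x,o)\le s+1$, and therefore
$$(y|z)_o\ge \text{depth}-1.\tag{2}$$

Choose an integer $R$ such that $6N\lambda^{R-1}/(1-\lambda)<\lambda$. Call a pair *central* if its depth is at most $R$. Distinct pairs at one corner have distinct integer values of $s$. So there are at most $3NR$ central pairs, and
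$$2\sum_{\text{non-central pairs}}\lambda^{\text{depth}-1}<\lambda.\tag{3}$$

*Tracks.* Form a graph whose vertices are the positions and whose edges are the non-central pairs. Let $T$ be the set of its components, which we call *tracks*. Let $T_0$ be the set of tracks containing a position of a central pair. Then $|T_0|\le m_N:=6NR$. In each track $\tau$, choose a base position, and let $p_\tau$ be its letter.

We claim that every letter in $\tau$ has the form $a\,p_\tau^{\pm1}b$ with $|a|,|b|\le C$.

Join the base position to the given one by an embedded path of length $r$ in the track. We develop this path in the Cayley graph. Let $\gamma_0$ be the path $w_j$ containing the base position, and let $v$ be the coset of the corresponding edge. Given $\gamma_k$, translate the triangle of the next pair so that its relevant side is $\gamma_k$. Let $\gamma_{k+1}$ be the other side involved in that pair. Each $\gamma_k$ then has an edge in $v$.

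Name the endpoints of $\gamma_k$ as $x_k,y_k$, in such a way that the corner shared by $\gamma_k$ and $\gamma_{k+1}$ keeps its name. Each step thus moves only one of the two named endpoints. When $\gamma_k$ is read from $x_k$, let its edge in $v$ go from $a_k$ to $b_k$.

Fix $o\in v$. If no step moves $x_k$, then $x_0=x_r$. Otherwise, apply (1) to the steps that move $x_k$. An embedded path uses each pair at most once, so (2) and (3) give $(x_0|x_r)_o>1$. A geodesic $[x_0,x_r]$ is then at distance more than $1$ from $o$, and misses $v$.

In both cases, the polygon with corners $x_0,a_0,a_r,x_r$ has only one edge in $v$, namely the edge from $a_0$ to $a_r$. Lemma 2.1 gives $|a_0^{-1}a_r|\le C$. In the same way, $|b_0^{-1}b_r|\le C$. The claim follows from the identity
$$a_r^{-1}b_r=(a_r^{-1}a_0)(a_0^{-1}b_0)(b_0^{-1}b_r).$$
We use it to define the words $W_j$.

*The equations.* Fill each triangle using Lemma 2.1. A circuit has at most $C$ edges, of which at most three are on the boundary. Writing the boundary letters as $a\,u_\tau^{\pm1}b$ turns its label into an equation of length at most $10C$ satisfied by $p$.

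Any two boundary edges of the circuit form a pair, and this pair is central if they belong to different tracks. So if the equation involves more than one unknown, all its unknowns are in $T_0$. Thus every such equation belongs to $E$, and Lemma 1.3 concludes the proof. ∎

## 3. Consequences

We first extract a bounded amount of information from Proposition 2.3. Fix $N$, a finite set $Z\supset\Omega$ of elements of the $H_i$, and a tuple of parameters $y$ with values in $\mathbf P$. We allow $T_0$ to be enlarged by a fixed number of tracks. An equation or inequation is *short* if it has a single sort and has length at most $10C$ in $Z$, $y$, the unknowns, and their inverses.

Two unknowns outside $T_0$ are *alike* if they have the same sort and their values satisfy the same short equations in one unknown. Let $U$ consist of $T_0$ and one representative of each class of alike unknowns. The size of $U$ is bounded independently of $\mathbf P$ and of the solution.

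The *profile* $\theta$ is the peripheral system consisting of all short equations and inequations satisfied by $(p_\tau)_{\tau\in U}$ and $y$. We denote by $\theta^+$ its set of equations. Up to renaming unknowns, only finitely many profiles occur.

We extend a solution of $\theta^+$ to all of $T$ by giving each unknown the value of its representative.

**Lemma 3.1.** *If $p'$ solves $\theta^+$ in a replacement $\mathbf P'$, then the words $W_j(p')$ solve the $N$ triangular equations. If $\mathbf P'$ is deep and $p'$ solves $\theta$, these words are geodesic.*

*Proof.* The extension of $p'$ solves $E$, which gives the first assertion. For $|h|\le C$, the equation $a\,u_\tau^{\pm1}b=h$ is short. So if $p'$ solves $\theta$, this equation holds for $p'_\tau$ exactly when it holds for $p_\tau$. Now apply Lemma 2.2. ∎

*Proof of Theorem 1.* After adding unknowns, we may assume that $\Sigma$ consists of $N$ triangular equations, inequations $x_j\ne1$, and equations $x_j=c$. Here $c$ is a letter of $X$, an element of some $H_i$, or a parameter. Let $Z$ contain $\Omega$ and the elements of the $H_i$ that occur in this way.

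Consider any solution in $G_{\mathbf P}$, for any deep $\mathbf P$ and any value of $y$. Represent it by geodesic words, and apply Proposition 2.3. For each equation $x_j=c$, the word $w_j$ has length at most $1$. If it is a parabolic letter, add its track to $T_0$. We obtain a profile that has a solution in $\mathbf P$.

Let $\theta_1,\theta_2,\dots$ be the finitely many profiles that arise in this way. Assertion (1) holds by construction. For each $k$, fix one solution with profile $\theta_k$. Let $V_k$ be its tuple $(W_j)$, with every unknown replaced by its representative.

Now let $p'$ solve $\theta_k$ in a deep replacement $\mathbf P'$, for some value of $y$. The triangular equations hold by Lemma 3.1. If $x_j\ne1$ belongs to $\Sigma$, then $W_j(p')$ is a nonempty geodesic word, so it is nontrivial. If $x_j=c$ belongs to $\Sigma$, fill the polygon $w_jc^{-1}$ using Lemma 2.1. Its circuits give short equations that belong to $\theta_k^+$, so $W_j(p')=c$ by Lemma 1.3. This proves (2).

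The inequations of $\theta_k$ were used only for the inequations of $\Sigma$. If there are none, we can replace $\theta_k$ by $\theta_k^+$. ∎

To lift a given solution, we keep all the unknowns and adjoin them to the $H_i$.

**Lemma 3.2.** *Given $N$ and $Z$, there is a finite set $F$ with the following property. Let $\mathbf P$ be $F$-deep, and let $(w_j)$ be a solution of $N$ triangular equations by geodesic words. Then there are groups $\tilde H_i\supset H_i$, and homomorphisms $\tilde H_i\to P_i$ extending the given ones, such that $(w_j)$ lifts to a solution $(\tilde w_j)$ in $\tilde G=G_{\tilde{\mathbf H}}$.*

*If $w_j$ is the image of a word over $X\cup Z$, then $\tilde w_j$ is the value of this word in $G$. If $w_j$ is a single letter of $P_i$, then $\tilde w_j\in\tilde H_i$.*

*Proof.* For each profile $\theta$ and each $i$, let $L_i(\theta)$ be obtained from $H_i$ by adjoining the unknowns of sort $i$ in $U$, subject to the equations of sort $i$ in $\theta^+$. Whenever $H_i\to L_i(\theta)$ is not injective, put a nontrivial element of its kernel in $F$. Enlarge $F$ so that $F$-deep implies deep. The set $F$ is finite.

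Apply Proposition 2.3 to $(w_j)$, and let $\theta$ be the profile. Define $\tilde H_i$ by adjoining to $H_i$ all the $u_\tau$ of sort $i$. As relations, take the short equations of sort $i$ satisfied by $p$ that involve at most one unknown, or only unknowns from $T_0$. The assignment $u_\tau\mapsto p_\tau$ defines $\tilde H_i\to P_i$.

The map $H_i\to P_i$ factors as $H_i\to\tilde H_i\to L_i(\theta)\to P_i$, where the middle map sends each unknown to its representative. Since $\mathbf P$ is $F$-deep, $H_i$ embeds in $L_i(\theta)$, and hence in $\tilde H_i$.

The generators $u_\tau$ solve $E$, so $\tilde w_j=W_j(u)$ is the required lift. If a letter $a\,p_\tau^{\pm1}b$ is the image of $z\in Z$, then $a\,u_\tau^{\pm1}b=z$ is one of the relations. This gives the assertion about words over $X\cup Z$. The assertion about single letters is clear. ∎

The group $\tilde G$ acts on its Bass–Serre tree. One vertex $v_0$ has stabilizer $G$, and the edges at $v_0$ are stabilized by the $G$-conjugates of the $H_i$. Therefore:

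$(*)$ *A homomorphism to $G$ whose image fixes a vertex other than $v_0$ is parabolic.*

**Lemma 3.3.** *Let $\Gamma$ have property FA and a finite triangular presentation with generating set $S$. There is a finite set $Z\supset\Omega$ such that every non-parabolic homomorphism $\Gamma\to G$ has a conjugate that sends each $s\in S$ to the value of a geodesic word over $X\cup Z$.*

*Proof.* Let $f:\Gamma\to G$ be non-parabolic. Apply Lemma 3.2 to it, with $\mathbf P=\mathbf H$ and with constants $\Omega$. We get $f=r\tilde f$, where $\tilde f:\Gamma\to\tilde G$ and $r:\tilde G\to G$ is a retraction sending $\tilde H_i$ to $H_i$. The image of $\tilde f$ fixes a vertex. As $f$ is not parabolic, this vertex is in the orbit of $v_0$. So $\tilde f=cf_0c^{-1}$ for some $c\in\tilde G$ and some $f_0:\Gamma\to G$.

For each profile $\theta$ that is solvable in $\mathbf H$, fix a solution $p^\theta$ once and for all. If $\theta$ is the profile of $f$, then $p^\theta$ defines a second retraction $r':\tilde G\to G$. Both $r'\tilde f$ and $f$ are conjugate to $f_0$. The map $r'\tilde f$ is given by the words $W_j(p^\theta)$, which are geodesic by Lemma 3.1. Their parabolic letters have the form $a(p^\theta_\tau)^{\pm1}b$ with $|a|,|b|\le C$, and so lie in a finite set independent of $f$. ∎

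*Proof of Theorem 2.* Assertion (1) is Lemma 3.2, applied to a triangular presentation of $\Gamma$.

Assume that $\Gamma$ has property FA. Let $Z$ be given by Lemma 3.3, and call a homomorphism *normalized* if it is given by geodesic words over $X\cup Z$. Put in $F$ all nontrivial elements $zh^{-1}$ with $z\in Z$, $h$ of the same sort, and $|h|\le C$. By Lemma 2.2, geodesic words over $X\cup Z$ then remain geodesic in $\bar G$. We also take $F$ large enough for Lemma 3.2 to apply, with this $Z$, to the two systems below. Each of them can be written with $2|S|$ triangular equations.

*The map is well defined.* Let $f$ be normalized, and suppose that $\pi f$ is parabolic. Then there is $\bar g$ such that $\pi f(s)=\bar g\,t_s\,\bar g^{-1}$ for all $s\in S$, with all $t_s$ in the same $\bar H_i$. Apply Lemma 3.2 to these equations, using the given words for the $\pi f(s)$ and words of length at most $1$ in $\bar H_i$ for the $t_s$. We obtain $f(\Gamma)\subset\tilde g\tilde H_i\tilde g^{-1}$ for some $\tilde g\in\tilde G$. By $(*)$, $f$ is parabolic.

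*It is injective.* Let $f,f'$ be normalized and non-parabolic, with $\pi f(s)=\bar g\,\pi f'(s)\,\bar g^{-1}$ for all $s$. Lemma 3.2 gives $f=\tilde gf'\tilde g^{-1}$ for some $\tilde g\in\tilde G$. So $f(\Gamma)$ fixes $\tilde gv_0$. By $(*)$ we have $\tilde gv_0=v_0$, that is, $\tilde g\in G$.

*It is surjective.* Let $\varphi:\Gamma\to\bar G$ be non-parabolic, and lift it to $\tilde G$ using (1). The image of the lift fixes a vertex, and it is not conjugate into any $\tilde H_i$. So the lift is conjugate to some $f:\Gamma\to G$. Then $\pi f$ is conjugate to $\varphi$, and in particular $f$ is not parabolic. ∎

*Remark.* In Theorem 2, the set $F$ must depend on $\Gamma$. The $(2,3,k)$ triangle group has property FA and is a Dehn filling of $\mathbb Z/2*\mathbb Z/3$. For $k\ge7$, its identity map does not lift.

*Proof of Theorem 3.* Choose $F$ and $F'$ so that Theorem 2 applies to both targets, for $\Gamma=G$ and for $\Gamma=G'$. Let $\pi,\pi'$ be the quotient maps.

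Since the $H_i$ are proper, $\mathrm{id}_G$ is not parabolic. By Theorem 2, neither is $\pi$, so the $\bar H_i$ are proper subgroups of $\bar G$. Hence no epimorphism onto $\bar G$ is parabolic, and the same holds for $\bar G'$.

Let $\psi:\bar G\to\bar G'$ be an isomorphism. Since conjugating elements lift, Theorem 2 gives $f:G\to G'$ and $f':G'\to G$ with $\pi'f=\psi\pi$ and $\pi f'=\psi^{-1}\pi'$. Then $\pi f'f=\pi$. So $f'f$ is non-parabolic, and it is conjugate to $\mathrm{id}_G$ by the injectivity in Theorem 2. Similarly, $ff'$ is inner. Thus $f$ is an isomorphism, and it induces $\psi$.

Taking $G'=G$ shows that the stabilizer of $\ker\pi$ in $\mathrm{Out}(G)$ maps onto $\mathrm{Out}(\bar G)$. This map is injective, again by Theorem 2. ∎

For virtually abelian subgroups, Theorem 1 becomes an arithmetic statement.

**Corollary 3.4.** *Suppose that each $H_i$ has a normal subgroup $A_i\cong\mathbb Z^{d_i}$ of finite index. Let $G_k$ be the Dehn filling along the subgroups $kA_i$, and let $\Sigma$ be a finite system with coefficients in $G$.*

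1. *The set of $k$ such that $\Sigma$ is solvable in $G_k$ is eventually periodic.*
2. *If $\Sigma$ has no inequations, it is solvable in $G$ if and only if it is solvable in $G_k$ for all large $k$.*
3. *If $\Sigma$ has parameters $y$ ranging in the $A_i$, the set of $y$ for which it is solvable in $G$ is semilinear.*

*Proof.* The fillings $G_k$ are deep for large $k$. By Theorem 1, it suffices to prove each statement for a finite disjunction of peripheral systems. Fix the coset of $A_i$ that contains each unknown. A peripheral system then becomes a finite set of linear equations and inequations with integer coefficients, read in $\mathbb Z$ or modulo $k$.

For (1), take the coordinates in $[0,k)$. Each affine form then has absolute value at most a constant times $k$. So each congruence is a finite disjunction of linear equalities in the coordinates and $k$. The set of admissible $k$ is therefore definable in Presburger arithmetic, hence eventually periodic. The set in (3) is also definable in Presburger arithmetic, hence semilinear.

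For (2), one of the finitely many linear systems of equations is solvable modulo $m!$ for infinitely many $m$. It is then solvable modulo every integer, hence in $\mathbb Z$. The converse implication is clear. ∎

We end with an application to groups that are not relatively hyperbolic.

**Corollary 3.5.** *Let $G$ be the mapping class group of a closed orientable surface of genus at least $6$. Every pseudo-Anosov element has a power $g$ such that, for all large $k$, every nontrivial endomorphism of $\bar G=G/\langle\!\langle g^k\rangle\!\rangle$ is an automorphism induced by an automorphism of $G$.*

*Proof.* The maximal virtually cyclic subgroup $H$ containing the element is hyperbolically embedded [DGO17]. Choose the power $g$ so that $\langle g\rangle$ is normal in $H$. The group $G$ is finitely presented and perfect, and it has property FA [CV96]. Its nontrivial endomorphisms are automorphisms induced by homeomorphisms of the surface [AS12]. In particular, $\mathrm{Out}(G)$ is finite.

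Let $\psi$ be a nontrivial endomorphism of $\bar G$. The quotient of $H$ by its maximal finite normal subgroup $H_0$ is solvable, and $H_0$ embeds in $\bar H$. If $\psi\pi$ were parabolic, its perfect image would be conjugate into the image of $H_0$. This would give a nontrivial endomorphism of $G$ with finite image, which is impossible.

By Theorem 2, we therefore have $\psi\pi=\pi f$ for some automorphism $f$. Then $f(\ker\pi)\subset\ker\pi$, and equality holds because a power of $f$ is inner. So $\psi$ is an automorphism. ∎

## References

[AL12] I. Agol and Y. Liu, Presentation length and Simon's conjecture, *J. Amer. Math. Soc.* 25 (2012).

[AS12] J. Aramayona and J. Souto, Homomorphisms between mapping class groups, *Geom. Topol.* 16 (2012).

[BH99] M. Bridson and A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[CV96] M. Culler and K. Vogtmann, A group-theoretic criterion for property FA, *Proc. Amer. Math. Soc.* 124 (1996).

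[Dah09] F. Dahmani, Existential questions in (relatively) hyperbolic groups, *Israel J. Math.* 173 (2009).

[DG10] F. Dahmani and V. Guirardel, Foliations for solving equations in groups: free, virtually free, and hyperbolic groups, *J. Topol.* 3 (2010).

[DG13] F. Dahmani and V. Guirardel, Presenting parabolic subgroups, *Algebr. Geom. Topol.* 13 (2013). Numbering follows the arXiv version of October 2010.

[DG18] F. Dahmani and V. Guirardel, Recognizing a relatively hyperbolic group by its Dehn fillings, *Duke Math. J.* 167 (2018).

[DGO17] F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, *Mem. Amer. Math. Soc.* 245 (2017).

[DL08] V. Diekert and M. Lohrey, Word equations over graph products, *Internat. J. Algebra Comput.* 18 (2008).

[DP03] T. Delzant and L. Potyagailo, Volumes of discrete groups and topological complexity of homology spheres, preprint.

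[Dun85] M. J. Dunwoody, The accessibility of finitely presented groups, *Invent. Math.* 81 (1985).

[GM08] D. Groves and J. F. Manning, Dehn filling in relatively hyperbolic groups, *Israel J. Math.* 168 (2008).

[Osi07] D. Osin, Peripheral fillings of relatively hyperbolic groups, *Invent. Math.* 167 (2007).

[Pap95] P. Papasoglu, On the sub-quadratic isoperimetric inequality, in *Geometric group theory (Columbus, OH, 1992)*, de Gruyter, 1995.

[RS95] E. Rips and Z. Sela, Canonical representatives and equations in hyperbolic groups, *Invent. Math.* 120 (1995).

[Sel10] Z. Sela, Diophantine geometry over groups X: the elementary theory of free products of groups, arXiv preprint, 2010.
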